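\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{addendum}[equation]{Addendum}
\theoremstyle{definition}
\newtheorem*{terminology}{Terminology}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{warning}[equation]{Warning}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\newcommand{\MU}{\mathrm{MU}}
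\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hA}{\hat{\mathbb{A}}}
\newcommand{\hGa}{\hat{\mathbb{G}}_a}

\begin{document}

\title{The Dirac stacks of Quillen and Milnor without sheafification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hesselholt and Pstr\k{a}gowski have determined the functors of points of the
Dirac stacks attached to $\MU$ and $\Fp$. We give a short proof of their
theorem. A single induction on the degree shows that the two quotient
presheaves are already sheaves, so neither sheafification nor descent for
formal groups is needed. Two appendices contain short proofs of the basic
theorems on Dirac stacks and flat descent.
\end{abstract}

\maketitle

\section{Introduction}

A commutative algebra in spectra $E$ casts a shadow in Dirac geometry, namely,
the colimit in Dirac stacks
$$\textstyle X_E \simeq \varinjlim_{[n] \in \Delta^{\mathrm{op}}}
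\Spec(\pi_*(E^{\otimes[n]})).$$
The theory of Hesselholt--Pstr\k{a}gowski~\cite{HP2} culminates in a modular
description of $X^Q = X_{\MU}$ and, for $p$ an odd prime, of $X^M = X_{\Fp}$.
The cohomology of $BU(1)$ gives a formal group $\cG^Q$ over $X^Q$ with a
trivialization $\phi^Q$ of its Lie algebra. The cohomology of $BC_p$ gives a
filtered formal group $\Fil\cG^M$ over $X^M$ with a trivialization $\phi^M$ of
its graded Lie algebra. Our purpose is to give a simple proof of the following
result, which is~\cite[Theorems~1.11 and~1.12]{HP2}.

\begin{theorem}[The stacks of Quillen and Milnor]\label{thm:main}
Let $T$ be a Dirac stack.
\begin{enumerate}
\item Pullback of $(\cG^Q,\phi^Q)$ is an equivalence from $\Map(T,X^Q)$ to the
groupoid $\cM^Q(T)$ of formal groups $\cG$ over $T$ equipped with an
isomorphism of line bundles $\phi \colon \mathbb{A}_T(1) \to \Lie(\cG)$.
\item If $T$ lies over $\Spec(\Fp)$, then pullback of $(\Fil\cG^M,\phi^M)$ is
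an equivalence from $\Map(T,X^M)$ to the groupoid $\cM^M(T)$ of locally
additive filtered formal groups $\Fil\cG$ over $T$ equipped with an isomorphism
of graded vector bundles $\phi \colon \mathbb{A}_T(e,\gamma) \to \gr\Lie(\cG)$.
Here the spin and charge are $(1/2,1)$ for $e$ and $(1,0)$ for $\gamma$.
\end{enumerate}
\end{theorem}

\begin{addendum}\label{add:pointwise}
The colimits that define $X^Q$ and $X^M$ are calculated pointwise.
\end{addendum}

As in~\cite{HP2}, the input from topology is the classical calculation of
$\pi_*(E)$ and $\pi_*(E \otimes E)$. The problem is to pass from these rings to
stacks. In~\cite{HP2}, the passage rests on flat descent for pointed formal
hyperplanes. Its proof uses Waterhouse's theorem, descent for slice categories,
infinitesimal neighborhoods of stacks, and torsors under automorphism stacks,
whose construction, in turn, uses a theorem on direct images of accessible
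presheaves.

We use none of this. In both cases, the changes of coordinates form a group
scheme whose ring of functions is free on generators of positive degree. This
alone implies that every \v{C}ech cocycle is a coboundary
(Proposition~\ref{prop:cocycle}), and hence, that the pointwise quotient is a
stack. The only fact about faithfully flat maps that enters is the exactness of
the Amitsur complex. The coproducts in the two Hopf algebras are never
calculated.

Much of the material has a history. Over ordinary commutative rings, part~(1)
is treated by Naumann~\cite{Naumann}; see also Goerss~\cite{Goerss} and
Smithling~\cite{Smithling}. That a trivialization of the Lie algebra over an
affine base lifts to a coordinate is well known~\cite{LurieChromatic} and is
noted in~\cite{HP2}, so for $\MU$, the addendum also follows from those
accounts, once descent is known. The interpretation of the dual Steenrod
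algebra by automorphisms of an additive group is implicit in~\cite{Milnor}, and
our list of these automorphisms is that of~\cite[Section~5.3]{HP2}.
Proposition~\ref{prop:cocycle} is a graded form of the classical d\'evissage of
torsors under split unipotent groups. Our contribution is the observation that
this d\'evissage, carried out first and along the internal degree, replaces the
descent theory and handles both stacks at once.

The paper~\cite{HP2} does not single out a main theorem, and we have taken it
to be the identification toward which the paper builds. In the appendices, we
also prove its foundational Theorems~1.2--1.5 and~1.9: Waterhouse's theorem,
Giraud's axioms, the embedding of schemes in stacks, and flat descent for
quasi-coherent modules and for pointed formal hyperplanes. Those proofs are
shortened forms of known arguments, and Theorem~\ref{thm:main} does not depend
on them. We do not treat the theorems on $t$-structures and recollement.

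\begin{terminology}
A Dirac ring is a $\mathbb{Z}$-graded ring that is commutative with the Koszul
sign, and $\Aff$ is the opposite of the category of Dirac rings. Modules are
graded, elements are homogeneous, and spin $s$ means degree $-2s$. We write
$X(R)$ for $X(\Spec(R))$.

We write $\widehat{\mathcal{P}}$ for the presheaves of anima on $\Aff$, formed
in a larger universe. By~\cite[Propositions~5.3.5.10 and~5.3.3.3]{HTT}, the
accessible presheaves are the small colimits of representable presheaves, and
they are closed under small limits and colimits. A presheaf $X$ is a flat sheaf
if and only if it preserves finite products of Dirac rings and
$X(A) \simeq \varprojlim_\Delta X(B^{\otimes_A[-]})$ for all faithfully flat
$A \to B$; see~\cite[Proposition~A.3.3.1]{SAG}. A Dirac stack is an accessible
flat sheaf, and $\Shv(\Aff)$ is the $\infty$-category of these.

If $x$ is defined over $B$, then $x_0$ and $x_1$ are its two pullbacks to
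$B \otimes_A B$. If $g$ is defined over $B \otimes_A B$, then $g_{01}$,
$g_{02}$, and $g_{12}$ are its three pullbacks to $B \otimes_A B \otimes_A B$.
\end{terminology}

\section{Dirac stacks}

\subsection{Pointwise quotients}
If $A \to B$ is faithfully flat and $N$ is an $A$-module, then the Amitsur
complex
\begin{equation}\label{eq:amitsur}
0 \to N \to N \otimes_A B \to N \otimes_A B \otimes_A B \to \cdots
\end{equation}
is exact, since the multiplication of $B$ contracts it after extension of
scalars to $B$. In particular, representable presheaves are sheaves.

Let $k$ be $\mathbb{Z}$ or $\Fp$. We let $G = \Spec(H)$ be a Dirac group scheme
over $k$ such that $H$ is a free Dirac $k$-algebra on generators of positive
degree.

\begin{proposition}\label{prop:cocycle}
Let $A \to B$ be a faithfully flat map of Dirac $k$-algebras. If
$g \in G(B \otimes_A B)$ satisfies $g_{02} = g_{01}g_{12}$, then
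$g = h_0h_1^{-1}$ for some $h \in G(B)$.
\end{proposition}

\begin{proof}
For $f,f' \in G(R)$, we write $f \equiv_n f'$ if the two maps $H \to R$ agree
in degrees less than $n$. This relation is compatible with the group law,
because the coproduct preserves degrees and $H$ vanishes in negative degrees.
Since $H$ is $k$ in degree zero, the coproduct of a generator $c$ of degree $n$
is the sum of $c \otimes 1 + 1 \otimes c$ and of terms whose factors both have
degree strictly between $0$ and $n$. Hence,
$$(ff')(c) = f(c) + f'(c) \qquad \text{if } f \equiv_n 1 \equiv_n f'.$$

We construct $h^{(n)} \in G(B)$ such that $h^{(n+1)} \equiv_n h^{(n)}$ and
$$g^{(n)} = (h_0^{(n)})^{-1}\,g\,h_1^{(n)} \equiv_n 1,$$
beginning with $h^{(1)} = 1$. Suppose that $h^{(n)}$ is given, and let $c$ be a
generator of degree $n$. Since $g^{(n)}$ is again a cocycle, the element
$u = g^{(n)}(c)$ satisfies $u_{02} = u_{01} + u_{12}$. So
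by~\eqref{eq:amitsur}, we have $u = v(c)_0 - v(c)_1$ for some $v(c) \in B$ of
degree $n$. As $H$ is free, there is a point $f \in G(B)$ that takes each
generator $c$ of degree $n$ to $v(c)$ and all other generators to zero. Then
$f \equiv_n 1$ and $f_0^{-1}g^{(n)}f_1 \equiv_{n+1} 1$, so we may set
$h^{(n+1)} = h^{(n)}f$.

The maps $h^{(n)} \colon H \to B$ are eventually constant in each degree. Their
limit is a point $h \in G(B)$ with $h_0^{-1}gh_1 = 1$.
\end{proof}

Suppose that $G$ acts on an affine Dirac $k$-scheme $Z$. We write $Z/G$ for the
presheaf whose value at $R$ is the groupoid with objects $z \in Z(R)$ and maps
$g \colon z \to gz$ for $g \in G(R)$. It is empty if $R$ is not a $k$-algebra.

\begin{corollary}\label{cor:quotient}
The presheaf $Z/G$ is a Dirac stack.
\end{corollary}

\begin{proof}
It is the pointwise realization of the affine Dirac schemes $G^n \times Z$, so
it is accessible. It preserves finite products, since $Z$ and $G$ do. Let
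$A \to B$ be faithfully flat. As this map is injective, we may assume that both
rings are $k$-algebras. The functor from $(Z/G)(A)$ to the groupoid of descent
data is fully faithful, because $Z$ and $G$ are sheaves. A descent datum
consists of $z \in Z(B)$ and a cocycle $g$ with $gz_1 = z_0$. If we write
$g = h_0h_1^{-1}$ and $z' = h^{-1}z$, then $z'_0 = z'_1$, so $z' \in Z(A)$, and
$h$ is an isomorphism of descent data from $(z',1)$ to $(z,g)$.
\end{proof}

\subsection{Stacks over a base}
The following formal observation reduces Theorem~\ref{thm:main} to the case
where $T$ is affine.

\begin{lemma}\label{lem:base}
For every Dirac stack $T$, base-change is an equivalence
$$\textstyle \Shv(\Aff)_{/T} \to \varprojlim_{S \to T}\Shv(\Aff)_{/S},$$
where $S$ ranges over the affine Dirac schemes over $T$.
\end{lemma}

\begin{proof}
The analogous statement for $\widehat{\mathcal{P}}$ holds
by~\cite[Theorem~6.1.3.9]{HTT}. So we must show that a presheaf $Y$ over $T$ is
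a Dirac stack if and only if every $Y_S = Y \times_T S$ is one. The condition
is necessary, since Dirac stacks are closed under fiber products.

Conversely, writing $T$ as a small colimit of representable presheaves
$S_\alpha$, we see that $Y \simeq \varinjlim Y_{S_\alpha}$ is accessible. If
$U \to S$ is a covering sieve, then $\Map(S,Y) \to \Map(U,Y)$ lies over the
equivalence $\Map(S,T) \to \Map(U,T)$. On the fibers over a map $S \to T$, it
is the map $\Map_S(S,Y_S) \to \Map_S(U,Y_S)$, which is an equivalence, because
$Y_S$ and $S$ are sheaves. So $Y$ is a sheaf.
\end{proof}

\section{Formal groups}

\subsection{Coordinates}
We recall the definitions. Let $P$ be a finitely generated projective
$R$-module. The formal affine space $\hA(P)$ is the colimit of the affine Dirac
schemes $\Spec(\Sym_R(P)/\Sym_R^{>m}(P))$. The pointwise colimit assigns to an
$R$-algebra $R'$ the set of linear maps $P \to R'$ with nilpotent values.
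Nilpotence is detected by injective maps, so this is already a sheaf, and
hence, it is the colimit in Dirac stacks. Under addition, it is the additive
formal group $\hGa(P)$. By the Yoneda lemma, the maps that preserve the zero
sections are given by power series:
\begin{equation}\label{eq:series}
\textstyle \Map_*(\hA(P),\hA(P')) \simeq
\Hom_R(P',\prod_{n \geq 1}\Sym_R^n(P)).
\end{equation}
Every section of $\hA(P)$ is carried to the zero section by a translation.

A formal hyperplane over $T$ is a Dirac stack over $T$ that becomes a formal
affine space over every affine $S \to T$, and a formal group is an abelian
group object in formal hyperplanes. Over such an $S$, a formal group $\cG$ is
isomorphic to some $\hA(P)$ as a pointed stack, and its conormal module
$\omega_S$ at the zero section is then $P$. The modules $\omega_S$ are
compatible with base-change, so they form an object $\omega$ of
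$\QCoh(T) \simeq \varprojlim_{S \to T}\QCoh(S)$. The Lie algebra is the vector
bundle that corresponds contravariantly to $\omega$.\footnote{In~\cite{HP2},
$\omega$ is the cofiber of $\mathcal{O}_T \to q_*\mathcal{O}$, where $q$ is the
projection from the first infinitesimal neighborhood of the zero section. The
definitions agree. Indeed, over $S$, this neighborhood is
$\Spec(\mathcal{O}_S \oplus \omega_S)$, and the projective modules
$\mathcal{O}_S \oplus \omega_S$ form an object of $\QCoh(T)$. It has the
universal property of $q_*\mathcal{O}$, since the mapping anima on both sides
of the adjunction are limits over $S$.} So in Theorem~\ref{thm:main}(1), the
isomorphism $\phi$ amounts to a basis of $\omega$ of spin $1$.

A filtration of $\cG$ is a finite descending chain of formal subgroups with
$\Fil^0\cG = \cG$. It is additive if it is of the form $\hGa(P/P_i)$ for a
chain $0 = P_0 \subset P_1 \subset \cdots$ with locally free quotients. It is
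locally additive if, over every affine $S \to T$, it becomes isomorphic to an
additive one after a faithfully flat affine base-change. In
Theorem~\ref{thm:main}(2), we have $\Fil^2\cG = 0$, and $\phi$ amounts to a
basis $e$ of the conormal module of $\Fil^1\cG$ together with a basis $\gamma$
of the kernel of the projection of $\omega$ onto that module.

From now on, $\cM$ is either $\cM^Q$, with $k = \mathbb{Z}$, or $\cM^M$, with
$k = \Fp$. We let $\cM(T)$ be empty if $T$ does not lie over $\Spec(k)$.

\begin{lemma}\label{lem:affine}
For every Dirac stack $T$, we have
$$\textstyle \cM(T) \simeq \varprojlim_{S \to T}\cM(S) \simeq
\Map(T,\cM|_{\Aff}).$$
\end{lemma}

\begin{proof}
To be a formal hyperplane is a condition over each affine $S \to T$, so
Lemma~\ref{lem:base} restricts to an equivalence
$\Hyp(T) \simeq \varprojlim \Hyp(S)$ between categories of formal hyperplanes.
The formation of abelian group objects, of chains of subobjects, and of
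isomorphisms between locally free modules commutes with this limit. Finally,
local additivity is again a condition over each $S$.
\end{proof}

\subsection{The two moduli problems}
Let $Z^Q(R)$ be the set of commutative formal group laws
$F(y,z) \in R[[y,z]]$, where $y$, $z$, and $F$ have spin $1$. The coefficients
have even degree, so $Z^Q$ is represented by the graded Lazard ring. Let
$G^Q(R)$ be the group of substitutions
\begin{equation}\label{eq:GQ}
\textstyle t \mapsto t + \sum_{i \geq 1} b_it^{i+1}, \qquad \deg(b_i) = 2i.
\end{equation}
It acts on $Z^Q(R)$ by $(gF)(y,z) = g(F(g^{-1}(y),g^{-1}(z)))$.

Let $Z^M = \Spec(\Fp)$. The standard object of $\cM^M(\Fp)$ is the additive
group with coordinates $(e,\gamma)$, with $\Fil^1$ defined by $\gamma = 0$, and
with the evident trivialization. Let $G^M(R)$ be its group of automorphisms
over $R$.

To determine this group, we note that $e^2 = 0$, so a power series has the form
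$\alpha(\gamma) + \beta(\gamma)e$. It is additive if and only if
$$\alpha(\gamma + \gamma') = \alpha(\gamma) + \alpha(\gamma')
\qquad \text{and} \qquad \beta(\gamma + \gamma') = \beta(\gamma),$$
that is, if and only if $\alpha$ involves only the powers $\gamma^{p^i}$ and
$\beta$ is constant. An endomorphism preserves $\Fil^1$ exactly when the image
of $\gamma$ does not involve $e$. So the endomorphisms that also preserve the
trivialization are the substitutions
\begin{equation}\label{eq:GM}
\textstyle e \mapsto e + \sum_{i \geq 0}\tau_i\gamma^{p^i}, \qquad
\gamma \mapsto \gamma + \sum_{i \geq 1}\xi_i\gamma^{p^i}
\end{equation}
with $\deg(\tau_i) = 2p^i - 1$ and $\deg(\xi_i) = 2p^i - 2$. They are all
invertible, because their linear parts are.

The coefficients in~\eqref{eq:GQ} and~\eqref{eq:GM} are arbitrary elements of
the stated positive degrees. So both $G^Q$ and $G^M$ satisfy the hypothesis of
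Proposition~\ref{prop:cocycle}. We omit the superscripts when we treat the two
cases together.

\begin{proposition}\label{prop:moduli}
The canonical map $Z/G \to \cM|_{\Aff}$ is an equivalence of presheaves.
\end{proposition}

\begin{proof}
Let $(\cG,\phi) \in \cM^Q(A)$. As a pointed stack, $\cG$ is some $\hA(P)$, and
$\phi$ is a basis $t$ of $P$. By~\eqref{eq:series}, the addition is a formal
group law in this coordinate, and the isomorphisms that preserve $\phi$ are the
substitutions~\eqref{eq:GQ} that carry one law to the other. This proves the
first case.

In the second case, the map is fully faithful by the definition of $G^M$, and
we must show that every $x \in \cM^M(A)$ is isomorphic to the standard object.
We choose a faithfully flat map $A \to B$ such that $x_B$ is additive. The
trivialization gives bases $\gamma$ of $P_1$ and $e$ of $P/P_1$, so a lift of
$e$ to $P$ determines an isomorphism $a$ from $x_B$ to the standard object.
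Now $a_0a_1^{-1} \in G^M(B \otimes_A B)$ is a cocycle, so it is equal to
$h_0h_1^{-1}$ by Proposition~\ref{prop:cocycle}. The two pullbacks of $h^{-1}a$
therefore agree. Being an isomorphism of sheaves of groups, $h^{-1}a$ descends
to $A$. It preserves the filtration and the trivialization, since it does so
over $B$.
\end{proof}

\section{Stable homotopy theory}

Let $E$ be $\MU$ or $\Fp$, and let $S_n = \Spec(\pi_*(E^{\otimes[n]}))$. We
recall from~\cite[Section~5]{HP2} the objects that appear in
Theorem~\ref{thm:main}. The formal group $\cG_n$ over $S_n$ is the formal
spectrum of the $E^{\otimes[n]}$-cohomology of $BU(1)$ or $BC_p$, respectively.
In the second case, it is filtered by the kernel of the map induced by
$C_p \subset U(1)$. The trivialization $\phi_n$ comes from the
Atiyah--Hirzebruch spectral sequence. The pairs $(\cG^Q,\phi^Q)$ and
$(\Fil\cG^M,\phi^M)$ are the geometric realizations of these data.

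In the first case, a complex orientation $t$ is a coordinate on $\cG_0$. In the
second case, the usual generators $e$ and $\gamma$ of $H^*(BC_p,\Fp)$ are
coordinates, and since they are primitive, they identify $\cG_0$ with the
standard object. The $n+1$ maps $E \to E^{\otimes[n]}$ give $n+1$ systems of
coordinates on $\cG_n$, each of which induces $\phi_n$ by naturality. The
cosimplicial operators take such systems to such systems. Hence, the pairs
$(\cG_n,\phi_n)$ are compatible with base-change and define an augmentation
$$S_\bullet \to \cM|_{\Aff} \simeq Z/G.$$

We use the following classical calculations.
\begin{enumerate}
\item[(Q)] The formal group law of $t$ identifies $\pi_*(\MU)$ with the Lazard
ring. The two coordinates over $\pi_*(\MU \otimes \MU)$ differ by a
substitution~\eqref{eq:GQ}, whose coefficients are polynomial generators of
this ring over $\pi_*(\MU)$. See~\cite[Theorem~2]{Quillen}
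and~\cite[Part~II, Sections~4, 6, and~8]{Adams}.
\item[(M)] The two systems of coordinates over $\pi_*(\Fp \otimes \Fp)$ differ
by a substitution~\eqref{eq:GM}, whose coefficients generate this ring freely
as a Dirac $\Fp$-algebra. See~\cite[Theorem~2 and Lemma~6]{Milnor}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Addendum~\ref{add:pointwise}]
The statements~(Q) and~(M) say that the augmentation induces isomorphisms
$$S_0 \simeq Z \qquad \text{and} \qquad
S_1 \simeq G \times Z \simeq Z \times_{Z/G} Z.$$
In particular, one face map $S_1 \to S_0$ is flat, and by symmetry, so is the
other. The K\"unneth theorem now gives
$S_n \simeq S_1 \times_{S_0} \dots \times_{S_0} S_1$, so $S_\bullet$ is the
\v{C}ech nerve of $Z \to Z/G$. This map is pointwise surjective on components,
and therefore, the pointwise realization of $S_\bullet$ is $Z/G$. By
Corollary~\ref{cor:quotient}, this presheaf is a Dirac stack, so it is also the
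realization $X$ in Dirac stacks. This proves the addendum.
Proposition~\ref{prop:moduli} and Lemma~\ref{lem:affine} now give a natural
equivalence
$$\Map(T,X) \simeq \Map(T,\cM|_{\Aff}) \simeq \cM(T).$$

It is given by pullback of the pair $(\cG,\phi) \in \cM(X)$ that corresponds to
the identity, and it remains to recognize this pair. By construction, its
base-change to $S_\bullet$ is $(\cG_\bullet,\phi_\bullet)$. Colimits of
presheaves are universal, so $\cG$ is the pointwise realization of
$\cG_\bullet$, and being a Dirac stack, it is the realization in Dirac stacks.
The same applies to its fiber powers over $X$ and to $\Fil^1\cG$. Finally,
$\phi$ is determined by $\phi_0$, since every map from an affine Dirac scheme
to $X$ lifts to $S_0$. So $(\cG,\phi)$ is the pair in the statement.
\end{proof}

\begin{remark}
The proof shows that an object of $\cM^M(T)$ is isomorphic to the standard one
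over every affine $S \to T$, and also after base-change along the effective
epimorphism $T \times_{X^M} S_0 \to T$. So the theorem is unchanged if
``locally additive'' is understood in either of these senses.
\end{remark}

\appendix

\section{The flat topology}

Let $\kappa$ be an uncountable regular cardinal, and let
$i \colon \Aff_\kappa \to \Aff$ be the inclusion of the spectra of the Dirac
rings of cardinality less than $\kappa$. The method below is that of
Waterhouse~\cite{Waterhouse}; compare~\cite[Section~1.4]{BH} and the remarks
in~\cite{AB}. It is shorter than the version in~\cite{HP2} in two ways. The
module $B/A$ lets us treat flatness and faithfulness together, and we need no
cofinality argument.

\begin{theorem}[Waterhouse's theorem]\label{thm:waterhouse}
If $X$ is a flat sheaf on $\Aff_\kappa$, then its left Kan extension $i_!X$ is
a flat sheaf on $\Aff$, and hence, on every $\Aff_{\kappa'}$ with
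$\kappa' > \kappa$.
\end{theorem}

\begin{proof}
The functor $i_!X$ is a colimit of functors corepresented by $\kappa$-small
Dirac rings, so it preserves $\kappa$-filtered colimits. Such colimits commute
with tensor products and with the countable limits in the sheaf condition.
Every finite family of Dirac rings is a $\kappa$-filtered union of families of
$\kappa$-small ones. So it suffices to write a faithfully flat map
$A \subset B$ as a $\kappa$-filtered union of faithfully flat maps between
$\kappa$-small Dirac rings.

An inclusion $A \subset B$ is faithfully flat if and only if the $A$-module
$B/A$ is flat. Indeed, by the long exact Tor sequence and~\eqref{eq:amitsur},
both conditions say that $B$ is flat and that $N \to N \otimes_A B$ is
injective for all $N$. By the equational
criterion~\cite[Proposition~1.3]{HP1}, the module $B/A$ is flat if and only if,
for every homogeneous relation $\sum_r a_ry_r \in A$ with $a_r \in A$ and
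$y_r \in B$, there are finitely many $z_{rs} \in A$ and $w_s \in B$ with
$$\textstyle y_r - \sum_s z_{rs}w_s \in A \qquad \text{and} \qquad
\sum_r a_rz_{rs} = 0.$$
We choose such elements for each relation, once and for all. Let us call a
sub-Dirac ring $D \subset B$ closed if it contains the chosen $z_{rs}$ and
$w_s$ whenever it contains the $a_r$ and $y_r$. For $D$ closed, the same
criterion shows that $A \cap D \to D$ is faithfully flat. Any fewer than
$\kappa$ elements generate, in countably many steps, a $\kappa$-small closed
subring. So these subrings form a $\kappa$-filtered family with union $B$.
\end{proof}

\begin{warning}
Uncountability is assumed in the body of~\cite{HP2}, though not in its
introduction, and it is necessary. Let $X$ be the sheaf of $C_p$-torsors on
finite Dirac rings, and let $A = \Fp(s^p - s) \subset B = \Fp(s)$. The largest
finite subring of $B^{\otimes_A[n]}$ is the ring of $\Fp$-valued functions on
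$C_p^n$. So the descent map for $i_!X$ is the diagonal
$X(\Fp) \to \Map(BC_p,X(\Fp))$, which is not essentially surjective.
\end{warning}

\begin{corollary}[Giraud's axioms]\label{cor:giraud}
The sheafification $L$ on $\widehat{\mathcal{P}}$ preserves accessible
presheaves. The $\infty$-category $\Shv(\Aff)$ is complete and cocomplete, its
colimits are universal, its coproducts are disjoint, and its groupoids are
effective. The coaccessible subcategory $\Aff$ consists of $\omega_1$-compact
objects and generates it under small colimits.
\end{corollary}

\begin{proof}
An accessible presheaf is of the form $i_!X$ for some $\kappa$. Let $X'$ be the
sheafification of $X$ on $\Aff_\kappa$. Since $i^*$ preserves sheaves, $i_!X$
and $i_!X'$ have the same maps to every sheaf. So $Li_!X \simeq i_!X'$ by
Theorem~\ref{thm:waterhouse}. It follows that $\Shv(\Aff)$ is closed under
small limits and colimits in the $\infty$-topos of large sheaves, and hence,
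inherits the exactness properties~\cite[Theorem~6.1.0.6]{HTT}. Generation holds
already for accessible presheaves. Compactness holds because pointwise
$\omega_1$-filtered colimits preserve the sheaf condition.
\end{proof}

\begin{corollary}[Schemes are stacks]
The functor of points $h$ is a fully faithful functor from Dirac schemes to
Dirac stacks.
\end{corollary}

\begin{proof}
The sheaf property follows by Grothendieck's argument. Finite coproducts pose
no problem. So let $q \colon T \to S$ be faithfully flat in $\Aff$, and let
$g \colon T \to X$ be a map to a Dirac scheme with $g_0 = g_1$. The map $q$ is
surjective, and an open subset of $T$ whose two preimages in $T \times_S T$
agree is the preimage of an open subset of
$S$~\cite[Propositions~3.15 and~3.24]{HP1}. Since open sets distinguish the
points of $X$, the continuous map underlying $g$ factors uniquely through $S$.
By~\eqref{eq:amitsur}, applied on distinguished open subsets, so does the map
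of structure sheaves. The resulting map is local, because $g$ is local and $q$
is surjective. So $h(X)$ is a sheaf.

Let $X'$ be the colimit, in presheaves of sets, of the $h(U)$ with
$U \subset X$ affine open. It is accessible. The affine open subsets form a
basis, so $X' \to h(X)$ is Zariski locally surjective and injective. Hence,
$h(X) \simeq LX'$, which is accessible by Corollary~\ref{cor:giraud}, and
$$\textstyle \Map(h(X),h(Y)) \simeq \varprojlim_U \Map(U,Y) \simeq \Map(X,Y)$$
for every Dirac scheme $Y$.
\end{proof}

\section{Flat descent}

The right Kan extension to presheaves of a sheaf of $\infty$-categories on
$\Aff$ inverts the maps $X \to LX$ and takes colimits of sheaves to
limits~\cite[Proposition~1.3.1.7]{SAG}. The two functors considered below
preserve finite products of Dirac rings. So in each case, the point is to prove
descent along a faithfully flat map $A \to B$. We use Grothendieck's theorem in
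the form of~\cite[Proposition~1.4]{HP1}: the category of $A$-modules is the
limit of the categories of $B^{\otimes_A[n]}$-modules.

We recall that $\QCoh(\Spec(A))$ is the derived $\infty$-category
$\mathcal{D}(A)$ of $A$-modules. The next proof is the spectral sequence
argument of~\cite[Section~D.6]{SAG}. Applied directly, it requires neither the
Barr--Beck theorem nor a reduction to connective objects.

\begin{theorem}[Descent for quasi-coherent modules]
The right Kan extension of $\QCoh$ to accessible presheaves, with values in
presentably symmetric monoidal $\infty$-categories, factors uniquely through
$L$ and takes small colimits of Dirac stacks to limits.
\end{theorem}

\begin{proof}
Uniqueness holds because $L$ is a localization. Limits and equivalences are
detected on underlying $\infty$-categories. The functor
$$\textstyle \mathcal{D}(A) \to
\varprojlim_\Delta \mathcal{D}(B^{\otimes_A[-]})$$
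is conservative by faithful flatness, and its right adjoint takes $M^\bullet$
to $M = \varprojlim_\Delta M^\bullet$. So it suffices to show that the counit
is an equivalence, that is, that $M \otimes_A B \simeq M^0$. By flatness, the
modules $\pi_j(M^\bullet)$ form a descent datum, and hence,
$\pi_j(M^\bullet) \simeq N_j \otimes_A B^{\otimes_A[\bullet]}$ for an
$A$-module $N_j$. By~\eqref{eq:amitsur}, the associated cochain complex is a
resolution of $N_j$. The spectral sequence of the totalization is therefore
concentrated on one line, and $\pi_j(M) \simeq N_j$ by the dual
of~\cite[Corollary~1.2.4.12]{HA}. Thus,
$\pi_j(M \otimes_A B) \simeq N_j \otimes_A B \simeq \pi_j(M^0)$.
\end{proof}

For pointed formal hyperplanes, we replace the automorphism stacks
of~\cite{HP2} by the familiar lifting of the conormal module;
compare~\cite[Section~1.1]{Ell2}.

\begin{theorem}[Descent for pointed formal hyperplanes]
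The functor $\Hyp_*$ takes values in $1$-categories and takes small colimits of
Dirac stacks to limits. In particular, it descends along effective
epimorphisms, and the limit may be taken over $\Delta$ or over
$\Delta_{\leq 2}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:base}, the functor is right Kan extended from $\Aff$.
By~\eqref{eq:series}, the category $\Hyp_*(\Spec(A))$ is anti-equivalent,
naturally in $A$, to the category of those towers of augmented Dirac
$A$-algebras that are isomorphic to $(\Sym_A(P)/\Sym_A^{>m}(P))_{m \geq 0}$
for some finitely generated projective $P$. We call these towers standard.
Arbitrary towers satisfy descent, because modules do. So it suffices to show
that a tower $(C_m)$ is standard if $(C_m \otimes_A B)$ is.

Let $I_m \subset C_m$ be the augmentation ideal. By faithful flatness, the
module $P = I_1$ is finitely generated projective, the maps $I_{m+1} \to I_m$
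are surjective, and $I_m^{m+1} = 0$. So the identity of $P$ lifts to compatible
maps $P \to I_m$, and these induce a map of towers
$$\Sym_A(P)/\Sym_A^{>m}(P) \to C_m.$$
Over $B$, this is a map between standard towers that is an isomorphism for
$m = 1$. It is therefore an isomorphism on the associated graded for the powers
of the augmentation ideals, and hence, an isomorphism. By faithful flatness, it
is an isomorphism over $A$.
\end{proof}

\end{document}
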